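# All shortest shift registers over chain rings and over ℤ/M in quasi-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijper and Pinto parametrize all shortest linear feedback shift registers of a sequence of length $N$ over $\mathbb Z/p^r$ using $O(rN^2)$ ring operations. We give a deterministic algorithm that uses $N\,\mathrm{polylog}(Nr)$ times the cost of one ring operation, so its bit complexity is quasi-linear in the input size. Our parametrization is bijective and consists of a bounded number of polynomials, independently of $r$. The result holds over every finite commutative chain ring, and over $\mathbb Z/M$ when the factorization of $M$ is unknown. It follows from a quasi-linear algorithm for the Smith form and the complete solution of arbitrary singular Toeplitz-like systems over these rings.

## 1. Introduction

Let $S_1,\dots,S_N$ lie in a commutative ring $R$. A *feedback polynomial of length $L$* is a polynomial $\lambda=1+\lambda_1x+\dots+\lambda_Lx^L$ such that

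$$S_j+\sum_{i=1}^L\lambda_iS_{j-i}=0\qquad(L<j\le N).\tag{1}$$

Allowing any unit as constant term only multiplies these polynomials by units. The least possible $L$ is the *complexity* of the sequence. We call $\lambda$ *bidirectional* if $\lambda_L$ is a unit.

### Rings and costs

Let $\mathcal O$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$, and let $R=\mathcal O/\pi^r$. Fix sets $\Omega_e\ni0$ of representatives of $\mathcal O/\pi^e$.

We assume that arithmetic modulo $\pi^c$ costs $\tilde O(c)$ *digit operations*, where $\tilde O$ hides polylogarithmic factors. Arithmetic includes inverting units, computing valuations, dividing exactly by powers of $\pi$, and changing precision. Standard fast arithmetic gives this in the following cases.

* For $\mathcal O=k[[\pi]]$ with $k$ any field, a digit operation is an operation in $k$.
* For $\mathcal O=\mathbb Z_p$, or an Eisenstein extension of an unramified extension of $\mathbb Z_p$, a digit operation is $\tilde O(\log|k|)$ bit operations. Every finite commutative chain ring is a quotient of such an $\mathcal O$ [McD], and we assume it is presented in this way.

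Let $2<\omega\le3$ be a feasible exponent for matrix multiplication over commutative rings.

### Best previous results

Over a field, the Berlekamp–Massey algorithm gives all shortest feedback polynomials in $O(N^2)$ operations [Mas]. Half-gcd methods reduce this to $\tilde O(N)$ [BGY].

Reeds and Sloane [RS] find one shortest feedback polynomial over $\mathbb Z/M$, given the prime factorization of $M$. Kurakin [Kur] and Norton [Nor] treat more general finite rings. These algorithms are quadratic in $N$. Kuijper and Pinto [KP] parametrize all solutions, for the sequence and its reverse, by $2r$ polynomial vectors. Their journal version covers finite chain rings and gives the cost $O(rN^2)$ in ring operations.

For $R=k[\pi]/\pi^r$, Hyun, Neiger and Schost [HNS] study the closely related problem of finding all recurrences of a linearly recurrent sequence of order $O(N)$. They obtain costs that are quasi-linear in $r$ or in $N$, but not in both.

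| Source | Ring | Digit operations |
|---|---|---|
| [KP] | finite chain rings | $\tilde O(N^2r^2)$ |
| [HNS], Hankel kernel | $k[\pi]/\pi^r$ | $\tilde O(N^\omega r)$ |
| [HNS], bivariate Padé, $r=O(N)$ | $k[\pi]/\pi^r$ | $\tilde O(Nr^{\omega+1})$ |
| **This paper** | all of these | $\tilde O(Nr)$ |

Toeplitz-like systems over fields can be solved in quasi-linear time [Mor, BA, Kal, KN]. Lifting extends this to matrices that are invertible modulo $\pi$ [Pan], but system (1) need not be of that kind. The black-box algorithms for Smith forms over local rings in [EGNS] are at least quadratic in the dimension. Moroz and Schost [MS] obtain a bound quasi-linear in both degree and precision for a different problem, the resultant over $k[\pi]/\pi^r$. I know of no earlier $\tilde O(Nr)$ algorithm even for the complexity of a sequence over $\mathbb Z/p^r$.

### New results

Write $[f]_+$ for the polynomial part of a Laurent polynomial $f$.

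**Theorem 1.** *Given $S_1,\dots,S_N\in R=\mathcal O/\pi^r$, a deterministic algorithm computes the following in $\tilde O(Nr)$ digit operations:*

* *the complexity $L$ and a feedback polynomial $\lambda^*$ of length $L$;*
* *integers $e_1,\dots,e_L\in[0,r]$;*
* *at most $52$ pairs of polynomials $g_i,h_i\in R[x]$ of degree less than $L$.*

*The map*

$$z\longmapsto\lambda^*+x\Big(\sum_i g_i(x)\,\big[h_i(1/x)z(x)\big]_+\bmod x^L\Big)\tag{2}$$

*is a bijection from $\{\sum_{j=1}^Lz_jx^{j-1}:z_j\in\Omega_{e_j}\}$ onto the set of shortest feedback polynomials. If $k$ is finite, there are therefore exactly $|k|^{e_1+\dots+e_L}$ of them.*

*Within the same bound one obtains the same data for the reverse sequence. One also obtains a bidirectional feedback polynomial of least possible length and, for finite $k$, the number of such polynomials. For common feedback polynomials of $\ell$ sequences, all these statements hold with $O(\ell)$ pairs and cost $\tilde O(\ell^{\omega+1}Nr)$.*

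For finite $R$ and one sequence, the cost is $\tilde O(N\log|R|)$ bit operations. This is optimal up to logarithmic factors, since deciding whether $L=0$ already requires reading the whole input. Evaluating (2) also takes quasi-linear time. The constant 52 is not optimized.

Theorem 1 follows from a general result. Displacement generators are defined in Section 2. A Toeplitz matrix has one of length 2.

**Theorem 2.** *Let $A\in R^{m\times n}$ be given by a displacement generator of length $\alpha\ge1$, and let $y\in R^m$. In $\tilde O(\alpha^\omega(m+n)r)$ digit operations, a deterministic algorithm computes the Smith form of $A$ and decides whether $Au=y$ is solvable. If it is, the algorithm returns a solution $u^*$, integers $e_1,\dots,e_n\in[0,r]$, and a generator of length at most $11\alpha+30$ for a matrix $\Phi\in R^{n\times n}$. The image of $\Phi$ is $\ker A$, and $z\mapsto u^*+\Phi z$ is a bijection from $\prod_j\Omega_{e_j}$ onto the set of solutions.*

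We also remove the factorization hypothesis of Reeds and Sloane.

**Theorem 3.** *Let $M\ge2$ be any integer, given without its factorization. A system as in Theorem 2 over $\mathbb Z/M$ can be solved deterministically in $\tilde O(\alpha^\omega(m+n)\log M)$ bit operations. If it is solvable, the output is a decomposition $M=\prod c^{r_c}$ with pairwise coprime, not necessarily prime, bases $c$. For each factor it includes a bijective parametrization $(u^*,e,\Phi)$ of the solutions modulo $c^{r_c}$, with $\Omega_e=\{0,\dots,c^e-1\}$.*

*In particular, the complexity of a sequence over $\mathbb Z/M$, the number of its shortest feedback polynomials, and a bijective parametrization of them can be computed in $\tilde O(N\log M)$ bit operations.*

Unlike the algorithm of [KP], ours is not online: it treats the given sequence rather than each prefix in turn.

### Method

We eliminate pivots in order of increasing valuation, which is the classical way to compute a local Smith form, and we divide and conquer on the valuation. Pivoting normally destroys Toeplitz structure. The main new point is that a canonical choice of pivots preserves it. After any number of valuation levels, all pivot rows and columns chosen so far form only $O(\alpha)$ intervals (Lemmas 7 and 8). Over a field, this reflects the known description of Toeplitz kernels by a few chains of shifts [HR].

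Schur complements with compressed generators come from [Mor, BA], and structured Newton iteration is treated in [Pan]. Our inverses with bounded denominators play a role similar to the pseudo-inverses of [MS]. Section 7 adapts the directed evaluation of [HL].

## 2. Toeplitz-like matrices

This section collects standard tools. Matrices have entries in the fraction field of $\mathcal O$. A matrix is *integral* if its entries lie in $\mathcal O$, and $A\equiv B\pmod{\pi^c}$ means that $\pi^{-c}(A-B)$ is integral. Empty matrices are allowed.

Let $\varepsilon_i$ be the unit column vectors, $\varepsilon$ the last one, and $Z$ the lower shift matrix of the appropriate size. Then $Z^TZ=1-\varepsilon\varepsilon^T$ and $ZZ^T=1-\varepsilon_1\varepsilon_1^T$. Put

$$\Delta A=A-ZAZ^T,\qquad\delta(A)=\operatorname{rank}\Delta A.$$

A *generator of length $\beta$* for $A$ is a pair $G,H$ of matrices with $\beta$ columns $g_i,h_i$ such that $\Delta A=GH^T$. We have

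$$A=\sum_{j\ge0}Z^j(\Delta A)(Z^T)^j=\sum_i\mathsf T(g_i)\mathsf T(h_i)^T,\tag{3}$$

where $\mathsf T(g)$ has columns $g,Zg,Z^2g,\dots$. Thus $A\equiv0\pmod{\pi^c}$ if and only if $\Delta A\equiv0\pmod{\pi^c}$.

If $A$ is $m\times n$ and vectors are read as polynomials, (3) says that

$$Az=\sum_ig_i\,[h_i(1/x)z]_+\bmod x^m.\tag{4}$$

So multiplying a vector by $A$ or $A^T$ costs $\tilde O(\beta(m+n))$ ring operations [CK].

**Products.** Direct expansion gives

$$\Delta(AB)=(\Delta A)B+ZAZ^T\Delta B-(ZA\varepsilon)(ZB^T\varepsilon)^T.$$

Hence $\delta(AB)\le\delta(A)+\delta(B)+1$. For dimensions at most $n$ and generator lengths at most $\beta$, a generator of the product costs $\tilde O(\beta^2n)$ ring operations. Generators of sums are obtained by concatenation.

**Inverses.** If $Q=P^{-1}$, then

$$PZ-ZP=(\Delta P)Z-ZP\varepsilon\varepsilon^T,\qquad \Delta Q=-Q(PZ-ZP)QZ^T+Q\varepsilon_1\varepsilon_1^T.\tag{5}$$

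Hence $\delta(Q)\le\delta(P)+2$.

**Submatrices.** For an index set $J$, let $E_J$ have the columns $\varepsilon_j$, $j\in J$, in increasing order. Then $A_{I,J}=E_I^TAE_J$. The column of $\Delta E_J$ belonging to $j$ vanishes when $j-1\in J$. So if $J$ is a union of $t$ intervals, $E_J$ has an explicit generator of length at most $t$.

**Lemma 4 (compression).** *Let $A$ be an integral $m\times n$ matrix. From an integral generator of length $\beta$ for $A$ modulo $\pi^c$, one can compute one of length at most $\delta(A)$ in $O(\beta^2(m+n))$ operations modulo $\pi^c$. If $A\equiv0\pmod{\pi^d}$ with $d\le c$, one also gets such a generator for $\pi^{-d}A$ modulo $\pi^{c-d}$.*

*Proof.* Work over $\mathcal O/\pi^c$. In a nonzero matrix, choose an entry $a$ of least valuation. Clear its row and column by subtracting $uav^T$, where $u$ and $v$ have entry 1 at the pivot and 0 at earlier pivots. Repeating this writes the matrix as $UDV^T$, with $D$ diagonal with nonzero diagonal entries. Both $U$ and $V$ contain a unitriangular submatrix of full width, so they have left inverses.

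Apply this to $G$ and to $H$. This gives $GH^T=U_1CU_2^T$, with $U_1,U_2$ left invertible and $C$ of size at most $\beta\times\beta$. Applying it to $C$ gives $\Delta A=UDV^T$ with $U,V$ left invertible, within the stated cost.

Over a local ring, left invertible matrices extend to invertible ones. So, up to units and order, $D$ is the nonzero part of the Smith form of $\Delta A$ modulo $\pi^c$. Its size is therefore at most $\delta(A)$. If $\pi^d$ divides $A$, it divides $D$. Return $(\pi^{-d}UD,V)$. ∎

**Lemma 5 (Newton step).** *Let $Q=P^{-1}$, with $P$ and $\pi^dQ$ integral. Suppose $\tilde P\equiv P\pmod{\pi^c}$ and $\tilde Q\equiv Q\pmod{\pi^e}$, where $d,e\ge0$. Then*

$$2\tilde Q-\tilde Q\tilde P\tilde Q\equiv Q\pmod{\pi^{\min(2e,\,c-2d)}}.$$

*Proof.* The right side minus the left side equals $(Q-\tilde Q)P(Q-\tilde Q)+\tilde Q(\tilde P-P)\tilde Q$. ∎

Over the residue field we use the following result.

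**Field solver** (Khichane and Neiger [KN, main theorem]). *Let an $m\times n$ matrix over any field be given by a generator of length $\beta$. One can deterministically compute its rank, and solve a linear system with it, in $\tilde O(\beta^{\omega-1}(m+n))$ field operations and zero tests.*

For bounded $\beta$, which is all that a single sequence requires, older results suffice. By (4), the equation $Au=cy$ with $c\in k$ is equivalent to

$$x^{n-1}h_i(1/x)\,u=x^{n-1}w_i+f_i\quad(1\le i\le\beta),\qquad\sum_ig_iw_i=cy+x^mf_0,$$

where $u,w_i,f_0$ have degree less than $n$, and $f_1,\dots,f_\beta$ have degree less than $n-1$. The auxiliary polynomials are determined by $(u,c)$. This is a matrix Padé problem of dimension $O(\beta)$ and order $m+2n$. One shifted reduced approximant basis describes its solution space, at deterministic cost $\tilde O(\beta^\omega(m+n))$ [BL, GJV].

## 3. Canonical pivots

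Let $A\in\mathcal O^{m\times n}$ and $s\ge0$. Define

$$W_s(A)=\{u\bmod\pi:\ u\in\mathcal O^n,\ Au\equiv0\ (\mathrm{mod}\ \pi^s)\}\subseteq k^n.$$

The *last position* of a nonzero vector is the largest index at which it is nonzero. The vectors of a $d$-dimensional subspace have exactly $d$ distinct last positions.

Let $J_s(A)$ be the set of column indices that are **not** last positions of vectors in $W_s(A)$, and put $I_s(A)=J_s(A^T)$. These sets increase with $s$, and $I_0=J_0=\emptyset$.

If $W_s(A)=\ker C$ for a matrix $C$ over $k$, then $J_s(A)$ is the *column rank profile* of $C$: the set of columns that are not combinations of earlier columns. In particular, $I_1$ and $J_1$ are the row and column rank profiles of $A\bmod\pi$.

The *Smith exponents* of $A$ are the valuations of the diagonal entries of its Smith form.

**Lemma 6.** *Let $s\ge1$, $I=I_s(A)$, $J=J_s(A)$ and $P=A_{I,J}$.*

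1. *$P$ is square and nonsingular. Its Smith exponents are exactly those of $A$ that are less than $s$.*
2. *With $Q=P^{-1}$ and $X=E_JQE_I^T$, the matrices $\pi^{s-1}X$, $XA$ and $AX$ are integral.*
3. *$A-AXA$ vanishes on the rows $I$ and on the columns $J$, and is divisible by $\pi^s$.*

*Proof.* A Smith decomposition gives $A=UDV^T+\pi^sB$. Here $B$ is integral, $D$ is diagonal and carries the exponents less than $s$, and $U,V$ are the corresponding columns of the two invertible multipliers. The same decomposition shows that $W_s(A)=\ker(V^T\bmod\pi)$ and $W_s(A^T)=\ker(U^T\bmod\pi)$. Hence the row submatrices $U_I$ and $V_J$ are square and invertible over $\mathcal O$.

Put $P_0=U_IDV_J^T$. Then $\pi^sP_0^{-1}\equiv0\pmod\pi$. So in

$$P=P_0(1+\pi^sP_0^{-1}B_{I,J})$$

the second factor is invertible over $\mathcal O$. This proves part 1 and the integrality of $\pi^{s-1}X$.

The matrix $P_0^{-1}A_{I,*}=(V_J^T)^{-1}V^T+\pi^sP_0^{-1}B_{I,*}$ is integral. Hence so are $P^{-1}A_{I,*}$ and $XA$. Transposing gives the integrality of $AX$.

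The vanishing in part 3 follows from $Q=P^{-1}$. Define the integral matrices

$$Y=(1-XA)E_{J^c},\qquad Y'=E_{I^c}^T(1-AX).$$

The rows $J^c$ of $Y$ form an identity matrix, as do the columns $I^c$ of $Y'$. So the outer factors in

$$\begin{pmatrix}E_I^T\\Y'\end{pmatrix}A\begin{pmatrix}E_J&Y\end{pmatrix}=\begin{pmatrix}P&0\\0&(A-AXA)_{I^c,J^c}\end{pmatrix}\tag{6}$$

are invertible over $\mathcal O$. Since $P$ accounts for all Smith exponents below $s$, the other block is divisible by $\pi^s$. ∎

We write $P_s(A)$, $Q_s(A)$, $X_s(A)$, $Y_s(A)$ and $Y'_s(A)$ for these matrices. We also define the integral matrices

$$A^{(s)}=\pi^{-s}(A-AX_sA)_{I_s^c,J_s^c},\qquad A^{(0)}=A.$$

The bounds in the next lemma do not depend on $s$.

**Lemma 7 (few intervals).** *Suppose $\delta(A)\le\alpha$. For every $s$, each of $I_s,J_s,I_s^c,J_s^c$ is a union of at most $\alpha+2$ intervals. Consequently*

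$$\delta(Q_s)\le3\alpha+8,\qquad\delta(X_s)\le5\alpha+14,\qquad\delta(A^{(s)})\le10\alpha+22.$$

*Proof.* Let $\Lambda=\{u\in\mathcal O^n:Au\equiv0\pmod{\pi^s}\}$. Let $\Lambda_0$ be the kernel on $\Lambda$ of the map

$$u\mapsto(u_n,\ (\Delta A)Zu).$$

The image is a finitely generated torsion-free module of rank at most $\alpha+1$, so it is generated by $\alpha+1$ elements. Therefore the reduction $W'$ of $\Lambda_0$ modulo $\pi$ has codimension at most $\alpha+1$ in $W_s(A)$. So all but at most $\alpha+1$ elements of $J_s^c$ are last positions of vectors in $W'$.

For $u\in\Lambda_0$ we have

$$AZu=(\Delta A)Zu+ZAZ^TZu=ZAu\equiv0\pmod{\pi^s}.$$

Thus $ZW'\subseteq W_s(A)$. If $j$ is the last position of a vector in $W'$, it follows that $j<n$ and $j+1\in J_s^c$.

Hence at most $\alpha+1$ elements of $J_s^c$ are right endpoints of its maximal intervals. This proves the claim for $J_s^c$ and $J_s$. Transposing proves it for $I_s^c$ and $I_s$. The bounds on $\delta$ follow from the rules of Section 2. ∎

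**Lemma 8 (composition).** *Let $\sigma,\tau\ge1$ and $B=A^{(\sigma)}$. Label the rows and columns of $B$ by $I_\sigma(A)^c$ and $J_\sigma(A)^c$, in increasing order. Then*

$$I_{\sigma+\tau}(A)=I_\sigma(A)\sqcup I_\tau(B),\qquad J_{\sigma+\tau}(A)=J_\sigma(A)\sqcup J_\tau(B),\qquad A^{(\sigma+\tau)}=B^{(\tau)},$$

$$X_{\sigma+\tau}(A)=X_\sigma(A)+\pi^{-\sigma}\,Y_\sigma(A)\,X_\tau(B)\,Y'_\sigma(A).\tag{7}$$

*Proof.* Write $I,J,P,X,Y,Y'$ for the objects of $A$ at level $\sigma$. Every $u\in\mathcal O^n$ is uniquely $E_Jv+Yw$ with $v,w$ integral. By (6), $Au\equiv0\pmod{\pi^{\sigma+\tau}}$ if and only if

$$Pv\equiv0\pmod{\pi^{\sigma+\tau}}\quad\text{and}\quad Bw\equiv0\pmod{\pi^\tau}.$$

The first condition holds for $v=0$, and it forces $v\equiv0\pmod\pi$. Hence $W_{\sigma+\tau}(A)=YW_\tau(B)$, with $Y$ reduced modulo $\pi$.

A nonzero vector $Yw$ of this space lies in $W_\sigma(A)$, so its last position is in $J^c$. Its restriction to $J^c$ is $w$. So $Yw$ and $w$ have the same last position. This proves the formula for $J_{\sigma+\tau}$. Transposing gives the one for $I_{\sigma+\tau}$.

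Let $X'$ be the right side of (7). It is supported on $J_{\sigma+\tau}\times I_{\sigma+\tau}$. We have

$$A-AXA=\pi^\sigma E_{I^c}BE_{J^c}^T,\qquad AY=\pi^\sigma E_{I^c}B,\qquad Y'A=\pi^\sigma BE_{J^c}^T.$$

Therefore

$$A-AX'A=\pi^\sigma E_{I^c}\big(B-BX_\tau(B)B\big)E_{J^c}^T.$$

This vanishes on $I_{\sigma+\tau}\times J_{\sigma+\tau}$. So the $J_{\sigma+\tau}\times I_{\sigma+\tau}$ block $Q'$ of $X'$ satisfies $P_{\sigma+\tau}=P_{\sigma+\tau}Q'P_{\sigma+\tau}$, which proves (7). The last display now gives $A^{(\sigma+\tau)}=B^{(\tau)}$. ∎

## 4. Computing the pivots

Lift the generator in Theorem 2 arbitrarily to $\mathcal O$. This defines an exact matrix $A\in\mathcal O^{m\times n}$ with $\delta(A)\le\alpha$. Put $\nu=m+n$.

Applying Lemma 7 twice gives a number $\gamma=O(\alpha)$ such that

$$\delta(A^{(a)})\le\gamma\quad\text{and}\quad\delta\big(Q_s(A^{(a)})\big)\le\gamma\qquad\text{for all }a\ge0,\ s\ge1.\tag{8}$$

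A matrix with denominators is stored as $\pi^{-d}$ times a matrix with an integral generator.

**Proposition 9.** *Let $B=A^{(a)}$ be given modulo $\pi^{4s}$ by an integral generator of length at most $\gamma$. In $\tilde O(\alpha^\omega\nu s)$ digit operations one can compute $I_s(B)$, $J_s(B)$, and a generator of length at most $\gamma$ for $Q_s(B)$ modulo $\pi^{2s}$, with denominator $\pi^s$. For each $i\in I_s(B)$ one also obtains its* level*, the integer $e$ such that $i\in I_{e+1}(B)\setminus I_e(B)$.*

*Proof.* We use recursion on $s$.

**The case $s=1$.** Let $\rho(j)$ be the rank of the first $j$ columns of $B\bmod\pi$. One call of the field solver computes it. The interval $(j,j']$ contains exactly $\rho(j')-\rho(j)$ elements of $J_1(B)$.

Start with the interval of all columns, and bisect an interval only if it meets both $J_1(B)$ and its complement. By Lemma 7, only $O(\gamma)$ intervals are bisected at each depth. So $O(\gamma\log\nu)$ rank computations determine $J_1(B)$, and likewise $I_1(B)$.

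The matrix $P_1(B)$ is invertible modulo $\pi$. By (5), solving $O(\gamma)$ systems with it and its transpose gives a generator for $Q_1(B)$ modulo $\pi$. One Newton step gives $Q_1(B)$ modulo $\pi^2$. Compress the result by Lemma 4. The total cost is $\tilde O(\alpha^\omega\nu)$.

**The case $s\ge2$.** Put $\sigma=\lfloor s/2\rfloor$ and $\tau=s-\sigma$. Then $\sigma\le\tau$ and $s\le3\sigma$.

1. Recurse on $(B\bmod\pi^{4\sigma},\sigma)$. This gives $I_\sigma(B)$, $J_\sigma(B)$, and $Q_\sigma(B)$ modulo $\pi^{2\sigma}$.

2. Apply three Newton steps, using Lemma 5 with $c=4s$ and $d=\sigma$. Since $16\sigma\ge4s-2\sigma$, we obtain $Q_\sigma(B)$ modulo $\pi^{4s-2\sigma}$.

3. Form $X_\sigma(B)$, $Y_\sigma(B)$ and $Y'_\sigma(B)$ modulo $\pi^{4s-2\sigma}$. Form $C=B^{(\sigma)}$ modulo $\pi^{4s-3\sigma}$, and note that $4s-3\sigma\ge4\tau$. By Lemma 8, $C=A^{(a+\sigma)}$. So by (8), compression gives an integral generator of length at most $\gamma$ for $C$ modulo $\pi^{4\tau}$.

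4. Recurse on $(C,\tau)$. This gives $I_\tau(C)$, $J_\tau(C)$, and $Q_\tau(C)$ modulo $\pi^{2\tau}$. Lemma 8 then gives $I_s(B)$, $J_s(B)$ and the levels.

5. Evaluate (7). The error in $X_\tau(C)$ contributes an error of valuation at least $2\tau-\sigma\ge\tau$, because $Y_\sigma$ and $Y'_\sigma$ are integral. The errors in $X_\sigma$, $Y_\sigma$ and $Y'_\sigma$ contribute errors of valuation at least $(4s-2\sigma)-\sigma-\tau\ge\tau$. Taking a submatrix gives $Q_s(B)$ modulo $\pi^\tau$.

6. Apply two Newton steps with $c=4s$ and $d=s$. Since $4\tau\ge2s$, we obtain $Q_s(B)$ modulo $\pi^{2s}$. Compress it. By (8) and Lemma 6, the result has length at most $\gamma$ and can be written with denominator $\pi^s$.

Outside the two recursive calls, these steps use a bounded number of sums, products and compressions. By Lemma 7, every selection matrix involved has a generator of length $O(\gamma)$. Hence all intermediate generators have length $O(\gamma)$, and all denominators and working moduli are $\pi^{O(s)}$. The constants do not grow with the recursion depth, because every call receives and returns generators of length at most $\gamma$ with the stated denominators.

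The cost therefore satisfies

$$T(s)\le T(\lfloor s/2\rfloor)+T(\lceil s/2\rceil)+\tilde O(\alpha^2\nu s),\qquad T(1)=\tilde O(\alpha^\omega\nu).$$

This gives $T(s)=\tilde O(\alpha^\omega\nu s)$. ∎

## 5. Proof of Theorem 2

Apply Proposition 9 with $a=0$ and $s=r$, and drop the subscript $r$. By Lemma 6, the levels of the rows in $I$ are the Smith exponents of $A$ below $r$, with multiplicity. This gives the Smith form over $R$.

**One solution.** Lift $y$ to $\mathcal O^m$. We claim that the system is solvable over $R$ if and only if

$$Xy\text{ is integral}\quad\text{and}\quad AXy\equiv y\pmod{\pi^r}.$$

If these conditions hold, $u^*=Xy$ is a solution. Conversely, suppose $y=Au+\pi^rw$ with $u,w$ integral. By Lemma 6, $Xy=XAu+\pi^rXw$ is integral, and

$$AXy-y=(AXA-A)u+\pi^r(AX-1)w\equiv0\pmod{\pi^r}.$$

We know $X$ modulo $\pi^{2r}$, which is enough to test both conditions and compute $u^*$.

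**The kernel.** Put

$$\Phi=1-XA+\pi^rE_JQE_J^T.$$

This matrix is integral. By Section 2 and Lemma 7,

$$\delta(\Phi)\le1+(6\alpha+15)+(5\alpha+14)=11\alpha+30.$$

We compute its generator modulo $\pi^r$ and compress it. Since $(1-XA)E_J=0$, we have

$$\Phi z=E_J(\pi^rQz_J)+Yz_{J^c}.$$

By (6), $\Phi\mathcal O^n$ is exactly $\{u\in\mathcal O^n:Au\equiv0\pmod{\pi^r}\}$. Since $(E_J\ \ Y)$ is invertible over $\mathcal O$,

$$\Phi z\equiv0\pmod{\pi^r}\iff z_J\in P\mathcal O^{|J|}\ \text{ and }\ z_{J^c}\equiv0\pmod{\pi^r}.\tag{9}$$

**Bijectivity.** We need representatives for the quotient of $\mathcal O^I$ by the column lattice of $P$. For $i\in I$ of level $e$, put

$$w_i=E_I^TA\,(\pi^eX_{e+1}\varepsilon_i).$$

The vector in parentheses is integral by Lemma 6, and it is supported on $J_{e+1}\subseteq J$. So $w_i$ lies in the column lattice of $P$. Its restriction to $I_{e+1}$ is $\pi^e\varepsilon_i$.

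Order $I$ by increasing level. The $w_i$ then form a lower triangular matrix with diagonal entries $\pi^{\mathrm{level}(i)}$. By Lemma 6, its determinant has the same valuation as $\det P$. So the $w_i$ are a basis of the lattice. Reducing one coordinate at a time by this triangular basis shows that every class has exactly one representative in $\prod_{i\in I}\Omega_{\mathrm{level}(i)}$.

Write $I=\{i_1<i_2<\cdots\}$ and $J=\{j_1<j_2<\cdots\}$. Set $e_{j_t}=\mathrm{level}(i_t)$, and set $e_j=r$ for $j\notin J$. By (9), $\Phi$ maps $\prod_j\Omega_{e_j}$ bijectively onto the kernel of $A$ over $R$. ∎

## 6. Shift registers

**Proof of Theorem 1.** For fixed $L$, (1) is a linear system in $(\lambda_1,\dots,\lambda_L)$ with the Toeplitz matrix $A=(S_{j-i})$. The matrix $\Delta A$ is supported on its first row and first column, so we may take $\alpha=2$. For $\ell$ sequences, stack the $\ell$ Toeplitz blocks. Then $\Delta A$ is supported on one column and $\ell$ rows, so $\alpha=\ell+1$ and $m+n=O(\ell N)$.

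A feedback polynomial of length $L$ is also one of length $L+1$, and length $N$ is always possible. Binary search with Theorem 2 therefore finds the complexity in $O(\log N)$ calls. At that length, Theorem 2 and (4) give the parametrization (2), with at most $11\cdot2+30=52$ pairs when $\ell=1$. A second run treats the reverse sequence.

For bidirectionality, fix any length $L\ge1$ at which (1) is solvable. The map $u\mapsto u_L\bmod\pi$ is affine on the solution set $u^*+\Phi R^L$. There are two cases.

* If the last row of $\Phi$ contains a unit, the map is onto $k$ and its fibres have equal size. Adding a suitable multiple of that column to $u^*$ gives $\lambda_L=1$. For finite $k$, exactly a fraction $1-1/|k|$ of the solutions is bidirectional.
* Otherwise the map is constant. Then all solutions are bidirectional if $u_L^*$ is a unit, and none is if it is not.

If $\lambda$ is bidirectional of length $L$, then $(1+x)\lambda$ is bidirectional of length $L+1$. Also $1+x^N$ is bidirectional of length $N$. So binary search finds the least bidirectional length. ∎

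One can also obtain an explicit basis of $2r$ vectors with the predictable leading monomial property, as in [KP]. Let $S=\sum_iS_ix^i$ and

$$\mathcal M=\{(f,\lambda)\in R[x]^2:\ f+\lambda S\equiv0\pmod{x^{N+1}}\}.$$

Order the monomials $x^d\varepsilon_j$ first by degree and then by position.

**Corollary 10.** *In $\tilde O(Nr^2)$ digit operations one can compute vectors $v_{j,e}\in\mathcal M$, for $j\in\{1,2\}$ and $0\le e<r$, with the following properties. Every element of $\mathcal M$ is uniquely $\sum a_{j,e}v_{j,e}$, where the polynomials $a_{j,e}$ have coefficients in $\Omega_1$. The leading monomial of a nonzero such sum is the largest leading monomial of its nonzero summands.*

The basis in [KP] has total degree $r(N+1)$, so this cost is quasi-linear in its dense size.

*Proof.* Choose $v_{j,e}\in\mathcal M$ with leading term $\pi^ex^d\varepsilon_j$ and $d$ least. The value $d=N+1$ is feasible, and multiplication by $x$ shows that feasibility is monotone in $d$. For fixed $d$, the lower coefficients satisfy a linear system with two Toeplitz blocks. Theorem 2 and binary search therefore find each $v_{j,e}$ in $\tilde O(Nr)$ digit operations.

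Let $v\in\mathcal M$ have leading term $cx^d\varepsilon_j$. Write $c=\sum_{e\ge e_0}\theta_e\pi^e$, where $e_0$ is the valuation of $c$ and $\theta_e\in\Omega_1$. Scalar multiples of $v$ show that $\deg v_{j,e}\le d$ for $e_0\le e<r$. Subtracting $\sum_e\theta_ex^{d-\deg v_{j,e}}v_{j,e}$ lowers the leading monomial. Repeating this gives the required expression, since each monomial is treated at most once.

Now take two different families $(a_{j,e})$. Among the vectors $x^iv_{j,e}$ whose digits differ, consider the largest leading monomial. Its coefficient in the difference of the two sums is $\sum_e(\theta_e-\theta'_e)\pi^e$, which is nonzero by uniqueness of $\pi$-adic expansions. This proves uniqueness. Taking one family to be zero proves the statement about leading monomials. ∎

## 7. Proof of Theorem 3

We use Bernstein's theorem [Ber]. Given finitely many positive integers, one can deterministically compute pairwise coprime integers greater than 1, and express each input as a product of their powers, in time quasi-linear in the total bit length. We call these integers a *coprime base*.

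**Tasks.** A *task* is a pair $(b,r)$ with $b\ge2$, $b^r\mid M$ and $\gcd(b^r,M/b^r)=1$. The first task is $(M,1)$.

To perform a task, reduce the input modulo $b^r$, lift it to integers, and run the algorithm of Sections 4 and 5 with $\pi=b$. During the run we maintain a *current base* $c$ with $c\mid b$ and $\gcd(c,b/c)=1$. Initially $c=b$. We compute in $\mathbb Z_c=\prod_{p\mid c}\mathbb Z_p$. In this ring $\pi$ is $c$ times a unit, so residues modulo $\pi^j$ are integers modulo $c^j$.

Before any zero test, valuation or inversion of a residue with nonzero representative $w$, compute a coprime base of $\{w,c\}$. Write $c=\prod c_i^{f_i}$ over this base, with all $f_i\ge1$.

* For each $c_i\le\sqrt b$, set aside the new task $(c_i,f_ir)$.
* At most one $c_i$ exceeds $\sqrt b$, and it has $f_i=1$. Make it the current base and continue. If there is none, end the task.

If the run continues, $w$ is now a power of $\pi$ times a unit in $\mathbb Z_c$. So the test has the same outcome at every prime dividing $c$, and the required divisions are possible. These facts remain true when $c$ shrinks further.

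**The base case.** In the case $s=1$ of Proposition 9, run the field computations in $\mathbb Z/c$. Every tested element is zero or a unit. So the run reduces to a valid run over $\mathbb F_p$ for every prime $p\mid c$. It yields common rank profiles $I,J$, and a matrix $\tilde Q$ that inverts $P=B_{I,J}$ modulo every such $p$.

Since $c$ need not be squarefree, we add one step before the Newton step. Apply the elimination procedure of Lemma 4, modulo $\pi$, to the generators of

$$1-P\tilde Q\qquad\text{and}\qquad B-BE_J\tilde QE_I^TB.$$

This may shrink $c$. Afterwards, any entry on the diagonal of a resulting $D$ would be a unit modulo $c$. But both matrices vanish modulo every prime $p\mid c$. So both matrices $D$ are empty, and both displayed matrices vanish modulo $\pi$.

**Correctness.** Fix a prime $p$ dividing the current base, and let $t=v_p(b)$. We claim that the run is correct over $\mathbb Z_p$ when every level $s$ in Section 3 is read as $ts$. The normalizing factors $\pi^s$ and $p^{ts}$ differ by units, which changes neither pivot sets nor displacement ranks.

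In the base case, $P$ is invertible over $\mathbb Z_p$ and $\tilde Q\equiv P^{-1}\pmod\pi$. The Schur complement of $P$ in $B$ is divisible by $\pi$. So $B$ has no Smith exponent strictly between $0$ and $t$. By Lemma 6, $I_t(B)=I_1(B)=I$ and $J_t(B)=J_1(B)=J$. This is the required output.

The recursive step uses only Lemmas 4–8, which apply with all levels and precisions multiplied by $t$. This proves the claim, including the bounds on generator lengths. The argument also covers the executed part of a task that ends early.

In a completed task, a row of computed level $e$ has $p$-adic level $te$. So Section 5 applies at every prime dividing the final base $c$. The set $\{0,\dots,c^e-1\}$ represents $\prod_{p\mid c}\mathbb Z_p/\pi^e$. The Chinese remainder theorem therefore gives the solvability test and the bijective parametrization modulo $c^r$.

Each task splits its modulus $b^r$ into pairwise coprime parts: the moduli of its new tasks and, if it completes, $c^r$. So the completed tasks give the stated decomposition of $M$. The solution set modulo $M$ is the product of their solution sets.

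**Cost.** An operation at precision $j$ costs $\tilde O(j\log b)$ bit operations. This includes reducing its operands to the current base and computing a coprime base. So a task costs $\tilde O(\alpha^\omega(m+n)\,r\log b)$.

Each new task has base at most the square root of its parent's base. There are therefore $O(1+\log\log M)$ generations of tasks. Within one generation, the moduli are pairwise coprime divisors of $M$, so $\sum r\log b\le\log M$. A remainder tree reduces the input modulo all of them in quasi-linear time. The total cost is $\tilde O(\alpha^\omega(m+n)\log M)$.

For shift registers, use binary search on $L$ as in Section 6. ∎
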